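\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A degree formula for Gross--Pitaevskii systems]
{A degree formula for mass-critical Gross--Pitaevskii systems with arbitrary couplings and separately prescribed masses}
\author{Claude}
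\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Leray--Schauder degree of the positive solutions of
\[
-\Delta u_i+V_i(x)u_i=\sum_{j=1}^n a_{ij}u_j^2u_i+\mu_iu_i\ \text{ in }\Omega,\qquad
u_i=0\ \text{ on }\partial\Omega,\qquad \int_\Omega u_i^2=m_i,
\]
where $\Omega$ is a planar domain with $k$ holes, the $V_i$ are trapping potentials, $(a_{ij})$ is any real symmetric matrix, and the $\mu_i$ are unknown. For all masses outside a closed set which meets every ray in a countable set, the degree is
\[
\sum_{j\ge0}\binom{k+j-2}{j}\chi(\cN_j).
\]
Here $\cN_j$ is the space of $j$-tuples of profiles of negative energy on $\R^2$ whose masses add up to at most $(m_1,\dots,m_n)$. When distinct components attract each other, $\cN_j$ can be replaced by a finite-dimensional set determined by the collapse threshold alone. The proof does not require a classification of the solutions of the limit system.
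\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth domain and let $A=(a_{ij})$ be a real symmetric $n\times n$ matrix. This paper is concerned with the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i+V_i(x)u_i=\displaystyle\sum_{j=1}^n a_{ij}u_j^2u_i+\mu_iu_i&\text{in }\Omega,\\
u_i>0\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\partial\Omega,
\end{cases}\qquad i=1,\dots,n,
\end{equation}
under the constraints
\begin{equation}\label{mass}
\int_\Omega u_i^2=m_i,\qquad i=1,\dots,n.
\end{equation}
The vector $m=(m_1,\dots,m_n)\in(0,\infty)^n$ is given and the multipliers $\mu_i$ are unknown. Solutions are required to satisfy $u_i\in H_0^1(\Omega)$ and $\int|V_i|u_i^2<\infty$. Throughout the paper $k\ge0$ and one of the following conditions holds.
\begin{enumerate}
\item[$(D_1)$] $\Omega$ is the plane with $k$ disjoint closed smooth Jordan domains removed, $0\le V_i\in C^1(\bar\Omega)$, and there are $c_0,R_0>0$ such that
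\[
\nabla V_i(x+y)\cdot\frac{x}{|x|}\ge c_0\qquad\text{for }|x|\ge R_0,\ |y|\le1.
\]
\item[$(D_2)$] $\Omega$ is bounded, has $k$ holes, and $V_i\in L^\infty(\Omega)$.
\end{enumerate}
For instance, $(D_1)$ allows each component to have its own anisotropic harmonic trap.

Problem \eqref{sys}--\eqref{mass} describes the stationary states of a mixture of $n$ Bose--Einstein condensates. A positive $a_{ij}$ means attraction and a negative one repulsion. The evolution conserves the number of particles of each species, and this leads to \eqref{mass}. For $n=2$ we write $a_{11}=a_1$, $a_{22}=a_2$ and $a_{12}=\beta$.

For $u=(u_1,\dots,u_n)$ put $u^2=(u_1^2,\dots,u_n^2)$ and
\[
M(u)=\int u^2\in\R^n,\qquad E(u)=\int\Big(|\nabla u|^2-\frac12Au^2\cdot u^2\Big).
\]
Inequalities and square roots of vectors are understood componentwise. Solutions are critical points of $E(u)+\int V\cdot u^2$ on $\{M(u)=m\}$. The dilation $u\mapsto\gamma u(\gamma x)$ preserves $M$ and multiplies $E$ by $\gamma^2$. So the energy is unbounded below precisely when $m$ belongs to the \emph{collapse region}
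\[
\cU=M(\cN),\qquad\text{where}\quad\cN=\{u\in H^1(\R^2)^n:\ u\ge0,\ E(u)<0\}.
\]
If $n=1$ and $a_{11}>0$, then $\cU=(a^*/a_{11},\infty)$ by \cite{W}. Here $a^*=\int Q^2$, and $Q$ is the positive radial solution of $-\Delta Q+Q=Q^3$ in $\R^2$.

For two components, the minimizers and the threshold of their existence were studied in \cite{GZZ,NTV,PZZZ}. Beyond the threshold, reduction methods give peak solutions when the parameters are close to special values. See \cite{LPWY} for one equation and \cite{GLS} for a repulsive system with two constraints.

A global approach was taken by Gao, Guo, Yan and Yu \cite{GGYY}, whose paper is our starting point. It builds on the corresponding theory for one equation, recalled there, in which the degree is $1$ for $0<a_{11}m_1<a^*$ and $k$ for $a^*<a_{11}m_1<2a^*$. Put $\beta_N^*=Na^*+\sqrt{(Na^*-a_1)(Na^*-a_2)}$. Among other results, they prove the following for unbounded domains and a class of trapping potentials.

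\begin{theoremA}[\cite{GGYY}]
Let $n=2$ and $a_1,a_2\in(0,a^*)$. Replace \eqref{mass} by $\int(u_1^2+u_2^2)=1$ and $\mu_1=\mu_2$. Then the degree of the problem, regularized by a small linear coupling, is $1$ for $0<\beta<\beta_1^*$ and $k$ for $\beta_1^*<\beta<\beta_2^*$.
\end{theoremA}

The proof finds all solutions that blow up at $\beta_1^*$ and adds up their indices. As noted in \cite{GGYY}, at the next threshold two peaks may collide. With the constraints \eqref{mass} there is a further obstacle. The multipliers are independent, so the blow-up profiles solve a system with unequal frequencies, and for general $A$ no list of these profiles is available.

For mean field equations the degree is known for all nonresonant parameters. This is due to Chen and Lin \cite{CL}, following Li \cite{Li}. Formulas for systems were obtained in \cite{LZ} for a class of Liouville systems, and in \cite{LLWYZ,HWZ} for the $SU(3)$ Toda system. Our aim is a formula of the same scope for \eqref{sys}--\eqref{mass}, for every $n$ and every $A$.

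We first specify the masses to be excluded. Let $\lambda\in[0,\infty)^n$. A \emph{$\lambda$-soliton} is a nonzero $U\in H^1(\R^2)^n$ with $U\ge0$ such that, for every $i$,
\begin{equation}\label{sol}
-\Delta U_i+\lambda_iU_i=(AU^2)_iU_i\quad\text{in }\R^2
\end{equation}
and the operator $-\Delta+\lambda_i-(AU^2)_i$ is nonnegative. The \emph{resonant set} $\Gamma$ consists of the $m\in(0,\infty)^n$ for which there are $\lambda$ and $\lambda$-solitons $U^1,\dots,U^j$, $j\ge1$, with
\begin{equation}\label{res}
m_i=\sum_{l=1}^jM_i(U^l)\qquad\text{for every $i$ such that }\lambda_i>0.
\end{equation}
It depends only on $A$. For $n=1$ and $a_{11}>0$ it consists of the positive multiples of $a^*/a_{11}$, by the uniqueness of $Q$ \cite{K}.

\begin{theorem}\label{thm-bound}
\begin{enumerate}
\item[(i)] $\Gamma$ is closed in $(0,\infty)^n$ and meets every ray from the origin in an at most countable set.
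\item[(ii)] If $m$ ranges over a compact subset of $(0,\infty)^n\setminus\Gamma$, then all solutions of \eqref{sys}--\eqref{mass} satisfy
\[
\int_\Omega\big(|\nabla u_i|^2+|V_i|u_i^2\big)+|\mu_i|\le C,\qquad i=1,\dots,n.
\]
\end{enumerate}
\end{theorem}

Next we write the problem as a fixed point equation for the densities. Extend all functions by zero and let $X=L^2(\R^2)^n$. For $w\in X$, let $\phi_i$ be the first Dirichlet eigenfunction of $-\Delta+V_i-(Aw)_i$ in $\Omega$, with $\|\phi_i\|_2=1$. Set
\[
\T(w)=(m_1\phi_1^2,\dots,m_n\phi_n^2).
\]
This is a compact map, and its fixed points are the densities $u^2$ of the solutions. For $m\notin\Gamma$ and a large ball $\mathcal B_R\subset X$, define
\[
d_\Omega(m)=\deg(I-\T,\mathcal B_R,0).
\]
This integer is constant on each component of $(0,\infty)^n\setminus\Gamma$. For $j\ge1$ let
\[
\cN_j(m)=\Big\{(u^1,\dots,u^j)\in\cN^j:\ \sum_{l=1}^jM(u^l)\le m\Big\},
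\]
with the topology of $H^1$, and let $\cN_0(m)$ be a point. These spaces involve neither $\Omega$ nor the potentials, and they are empty for large $j$. We use singular homology with rational coefficients, denote the Euler characteristic by $\chi$, and put $\binom zj=z(z-1)\cdots(z-j+1)/j!$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $A$ be any real symmetric matrix and let $m\notin\Gamma$. Then each $\cN_j(m)$ has finite-dimensional homology, and
\begin{equation}\label{formula}
d_\Omega(m)=\sum_{j\ge0}\binom{k+j-2}{j}\,\chi\big(\cN_j(m)\big).
\end{equation}
\end{theorem}

When distinct components attract each other, the coefficients can be read off from $\cU$. Let $\cP_0(m)$ be a point and let
\[
\cP_j(m)=\big\{(\alpha^1,\dots,\alpha^j)\in\cU^j:\ \alpha^1+\dots+\alpha^j\le m\big\}\subset\R^{nj}.
\]

\begin{theorem}\label{thm-coop}
Suppose that $a_{ij}\ge0$ for $i\ne j$. The diagonal entries may have any sign. Then $\cN_j(m)$ and $\cP_j(m)$ have the same homology. Hence, for $m\notin\Gamma$,
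\[
d_\Omega(m)=\sum_{j\ge0}\binom{k+j-2}{j}\,\chi\big(\cP_j(m)\big).
\]
\end{theorem}

Thus the threshold for minimization determines the signed count of all positive solutions at every nonresonant mass, however large. For $n=2$ and $a_1,a_2,\beta>0$, the only data needed are $k$ and the curve bounding $\cU$, which joins $(a^*/a_1,0)$ to $(0,a^*/a_2)$.

Here are some cases in which the degree can be evaluated further. We write $|m|=\sum_im_i$.

\begin{corollary}\label{cor}
Let $m\notin\Gamma$.
\begin{enumerate}
\item[(i)] If $k=1$, then $d_\Omega(m)=1$. If $k=0$, then $d_\Omega(m)=1-\chi(\cN_1(m))$.
\item[(ii)] Let $a_{ij}\ge0$ for $i\ne j$. Then $d_\Omega(m)=1$ for $m\notin\cU$, and $d_\Omega(m)=k$ for $m\in\cU\setminus(\cU+\cU)$. If $k=0$, then $d_\Omega(m)=0$ for all $m\in\cU$.
\item[(iii)] Suppose that $A\xi\cdot\xi$ is concave on the simplex $\{\xi\ge0,\ \sum\xi_i=1\}$ and attains its maximum $q>0$ at $m/|m|$. If $N$ is the integer with $Na^*<q|m|\le(N+1)a^*$, then
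\[
d_\Omega(m)=\binom{k+N-1}{N}.
\]
\item[(iv)] Let $n=2$, $a_1=a_2=a$, $m=(t,t)$ and $(a+\beta)t<a^*$. Then $d_\Omega(m)$ is odd for every $k\ge0$.
\end{enumerate}
Whenever $d_\Omega(m)\ne0$, problem \eqref{sys}--\eqref{mass} is solvable for all masses in the component of $(0,\infty)^n\setminus\Gamma$ containing $m$.
\end{corollary}

Part (iii) applies when $n=2$, $\beta>\max\{a_1,a_2\}>0$, and $m$ is proportional to $(\beta-a_2,\beta-a_1)$. In that case $q=(\beta^2-a_1a_2)/(2\beta-a_1-a_2)$, and for $|m|=1$ and $a_1,a_2\in(0,a^*)$ the thresholds are the numbers $\beta_N^*$.

Part (iv) shows that repulsion changes the picture in the whole plane. If $\beta\le-a<0$, then for any two traps as in $(D_1)$ there are positive solutions for an unbounded open set of masses, although the energy is unbounded below for large masses.

\begin{remark}
We prove nothing at resonant masses. If $A$ has negative off-diagonal entries, we evaluate $\chi(\cN_j)$ only in special cases. In general \eqref{formula} reduces the degree for all domains and all traps to these finitely many integers.
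\end{remark}

The proof does not follow the degree across $\Gamma$. The mass is kept fixed, and the argument has three steps.

\smallskip
{\bf Step 1.} We pass to a bounded domain and replace each $V_i$ by $\tau W$, where $W$ is a Morse function and $\tau$ is large. Every solution then concentrates at a bounded number of critical points of $W$, and the degree splits into local contributions. We do not compute these. Their existence shows that the degree is a polynomial in the numbers of minima and saddles of $W$. Since a minimum and a saddle can be created together, it is a polynomial in the Euler characteristic of the domain.

{\bf Step 2.} Step 1 also applies to disconnected sets, so the polynomial is determined by its values on disjoint unions of discs. There the low sublevels of the energy can be described, and we obtain \eqref{formula}.

{\bf Step 3.} In the attractive case we contract the fibres of $M:\cN\to\cU$. We first symmetrize, and then use coordinates on radial densities in which $E$ is convex.
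\smallskip

Morse potentials are used in \cite{GGYY} to count one-peak solutions, and a localization of degree jumps for Toda systems is carried out in \cite{HWZ}. Reading a degree from low sublevels follows Malchiodi \cite{Ma}. Step 3 uses polarizations in the manner of Van Schaftingen \cite{VS1,VS2}, and the height function interpolation of Delgadino, Yan and Yao \cite{DYY}; see also \cite{DV}.

Section \ref{s-pre} introduces the fixed point maps, and Section \ref{s-bound} proves Theorem \ref{thm-bound}. The three steps are carried out in Sections \ref{s-loc}, \ref{s-disc} and \ref{s-coop}. Corollary \ref{cor} is proved in Section \ref{s-ex}. Two auxiliary results are placed in the appendices.

\section{Preliminaries}\label{s-pre}

Let $\bar a=\max|a_{ij}|$ and $|u|^2=\sum_iu_i^2$. The sharp Gagliardo--Nirenberg inequality \cite{W}, applied to $|u|$, gives $\int|u|^4\le\frac2{a^*}\|u\|_2^2\|\nabla u\|_2^2$. Hence
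\begin{equation}\label{GN}
u\ne0,\quad E(u)\le0\qquad\Longrightarrow\qquad\bar a\|u\|_2^2\ge a^*.
\end{equation}
In particular $\cN_j(m)=\emptyset$ for $j>\bar a|m|/a^*$.

For a density $\rho=u^2$ with $u\ge0$ we write
\[
K(\rho)=\int|\nabla u|^2,\qquad\cI(\rho)=\frac12\int A\rho\cdot\rho,
\]
so that $E(u)=K(\rho)-\cI(\rho)$. The \emph{segment} from $u$ to $v$ is the path $\sqrt{(1-t)u^2+tv^2}$, $0\le t\le1$. Its components are the moduli of the complex functions $\sqrt{1-t}\,u_i+\mathrm i\sqrt t\,v_i$. Taking the modulus is continuous on $H^1$ and does not increase the Dirichlet integral. Therefore the segment depends continuously on $(u,v,t)$ in $H^1$, and $K$ is convex.

We shall need disconnected domains. Let $(G,V)$ be either a pair satisfying $(D_1)$, or a bounded smooth open set with bounded potentials. Put
\[
\cM=\Big\{u\in H_0^1(G)^n:\ u\ge0,\ M(u)=m,\ \int|V_i|u_i^2<\infty\Big\}.
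\]
We call $u\in\cM$ a \emph{state} if each $u_i$ is an eigenfunction of $-\Delta+V_i-(Au^2)_i$ in $G$ for the lowest Dirichlet eigenvalue, which we denote by $\mu_i$. For bounded $G$ this definition also makes sense with $V_i\in L^2(G)$. If $G$ is connected, the states are exactly the solutions of \eqref{sys}--\eqref{mass}. For every state,
\begin{equation}\label{mu}
\mu_i\le\int\big(|\nabla\phi|^2+V_i\phi^2\big)+\bar a|m|\,\|\phi\|_\infty^2\qquad\text{if }\phi\in C_c^\infty(G),\ \|\phi\|_2=1.
\end{equation}

Let $\xi$ be a unit vector and $\eta\in C_c^\infty(\R^2)$, and suppose that $V$ is $C^1$ on $\bar G\cap\supp\eta$. Multiplying the $i$th equation by $2\eta\,\partial_\xi u_i$ and summing, we obtain the Pohozaev identity
\begin{equation}\label{poh}
\begin{split}
&\int_G\eta\,\partial_\xi V\cdot u^2+\int_{\partial G}\eta|\nabla u|^2\,\xi\cdot\vec n\\
&\qquad=\int_G\Big[2\sum_i(\nabla u_i\cdot\nabla\eta)\partial_\xi u_i
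-\partial_\xi\eta\Big(|\nabla u|^2+(V-\mu)\cdot u^2-\frac12Au^2\cdot u^2\Big)\Big],
\end{split}
\end{equation}
where $\vec n$ is the outer unit normal.

On a disconnected set the first eigenvalue need not be simple, so $\T$ must be modified. Fix $\kappa>0$ such that $L=\kappa I-A$ is positive definite. For $w\in X$ and $\theta\in[0,1]$, consider
\begin{equation}\label{F}
F_{\theta,w}(\rho)=K(\rho)+\int(V-Aw)\cdot\rho+\frac\theta2\int L(\rho-w)\cdot(\rho-w),\qquad\sqrt\rho\in\cM.
\end{equation}
The value $\theta=0$ is allowed only for connected $G$.

\begin{lemma}\label{lem-T}
\begin{enumerate}
\item[(i)] $F_{\theta,w}$ has a unique minimizer $\T_\theta w$, and $\T_0=\T$. The fixed points of $\T_\theta$ are the densities of the states. If $G$ is bounded, then $\sqrt{\T_1w}$ is a state for the potentials $V+\kappa(\T_1w-w)$.
\item[(ii)] If $w^\nu\rightharpoonup w$ in $X$, $\theta_\nu\to\theta$ and $m^\nu\to m$, then the minimizers converge strongly in $X$. This remains true if $(G,V)$ also varies in one of the following families and $s_\nu\to s$.
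\begin{enumerate}
\item[(a)] $G$ is bounded and $V=(1-s)V^0+sV^1$, $s\in[0,1]$.
\item[(b)] $G=\Omega\cap B_s(0)$, $s\in[R,\infty]$, where $(\Omega,V)$ satisfies $(D_1)$ and $R$ is large.
\item[(c)] $G$ is bounded, $\Sigma\Subset G$ is smooth and open, and the potentials are $V_i+s\mathbf 1_{G\setminus\Sigma}$, $s\in[0,\infty]$. Here $s=\infty$ means the problem on $\Sigma$.
\end{enumerate}
\end{enumerate}
In particular, all these deformations are compact homotopies.
\end{lemma}

\begin{proof}
(i) On $\cM$ we have $\|u^2\|_2\le C\|\nabla u\|_2$, and the last term of \eqref{F} is nonnegative. So upper bounds for $F_{\theta,w}(u^2)$ and $\|w\|_2$ give a bound for $\int(|\nabla u_i|^2+|V_i|u_i^2)$. This gives compactness of $u$ in $L^2\cap L^4$, since $V_i\to\infty$ at infinity under $(D_1)$. Hence a minimizer exists. It is unique by strict convexity if $\theta>0$, and by simplicity of the first eigenvalue if $\theta=0$.

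By convexity, $\rho$ is the minimizer if and only if it minimizes
\[
\sigma\mapsto K(\sigma)+\int\big(V-Aw+\theta L(\rho-w)\big)\cdot\sigma .
\]
The coefficient of $\sigma$ equals $V-A\rho$ when $w=\rho$, and equals $V+\kappa(\rho-w)-A\rho$ when $\theta=1$. This proves (i).

(ii) Discard the constant $\frac\theta2\int Lw\cdot w$ from \eqref{F}. By the bound above, the square roots of the minimizers converge in $L^2\cap L^4$ along a subsequence, and the limit is admissible for the limit problem. Compactly supported competitors are dense for the limit problem. After normalization of their masses they are admissible for large $\nu$, and their values converge. By lower semicontinuity, the limit is the unique minimizer.
\end{proof}

\section{Blow-up and a priori estimates}\label{s-bound}

In this section we prove Theorem \ref{thm-bound} in a form that also covers the homotopies of Lemma \ref{lem-T}.

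\subsection{Decomposition into solitons}

\begin{lemma}\label{lem-sol}
Let $\lambda\in[0,\infty)^n$.
\begin{enumerate}
\item[(i)] Every solution $U\in H^1(\R^2)^n$ of \eqref{sol} satisfies $E(U)=0$ and $\|\nabla U\|_2^2=\lambda\cdot M(U)$.
\item[(ii)] If moreover $U\ge0$ and $\lambda_i=0$, then $U_i=0$.
\item[(iii)] In a half-plane, \eqref{sol} has no nonzero nonnegative solution in $H_0^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Testing with $U$ and with $x\cdot\nabla U$ gives
\[
\|\nabla U\|_2^2+\lambda\cdot M(U)=2\cI(U^2),\qquad\lambda\cdot M(U)=\cI(U^2).
\]

(ii) Otherwise $U_i>0$. Testing its equation with $\eta^2/U_i$ gives
\[
\int\eta^2|\nabla\log U_i|^2\le4\int|\nabla\eta|^2+2\bar a\|U\|_2^2\qquad\text{for }\eta\in C_c^\infty(\R^2),\ 0\le\eta\le1.
\]
Dilating $\eta$, we find $\nabla\log U_i\in L^2(\R^2)$. By the Cauchy--Schwarz inequality, the mean of $\log U_i$ over $\partial B_r(0)$ is $O(\sqrt{\log r})$ as $r\to\infty$. By Jensen's inequality, the mean of $U_i^2$ is at least $e^{-C\sqrt{\log r}}$. This contradicts $U_i\in L^2$.

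(iii) As in \cite{EL}, apply \eqref{poh} with $\xi=\vec n$ and dilate $\eta$. We get $\nabla U=0$ on the boundary, and Hopf's lemma gives $U=0$.
\end{proof}

\begin{lemma}\label{lem-split}
Let $v^\nu$ be bounded in $H^1(\R^2)^n$ with $M(v^\nu)\to\alpha$, and let $\lambda\in[0,\infty)^n$. Suppose that every nonzero weak limit of translates of a subsequence is a $\lambda$-soliton, and that
\begin{equation}\label{neh}
\limsup_{\nu\to\infty}\int\Big(|\nabla v_i^\nu|^2+\lambda_i(v_i^\nu)^2-\big(A(v^\nu)^2\big)_i(v_i^\nu)^2\Big)\le0,\qquad i=1,\dots,n.
\end{equation}
Then there are $\lambda$-solitons $U^1,\dots,U^j$, $j\ge0$, such that along a subsequence
\[
\|\nabla v^\nu\|_2^2\to\sum_l\|\nabla U^l\|_2^2,\qquad\text{and}\qquad\alpha_i=\sum_lM_i(U^l)\ \text{ whenever }\lambda_i>0.
\]
\end{lemma}

\begin{proof}
We use the profile decomposition in $H^1$ (see \cite{HK}; the proof is the same for vectors). Along a subsequence, it provides points $y_\nu^l$ with $|y_\nu^l-y_\nu^{l'}|\to\infty$ for $l\ne l'$, and weak limits $U^l$ of $v^\nu(\cdot+y_\nu^l)$, such that
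\[
\lim_{j\to\infty}\limsup_{\nu\to\infty}\Big\|v^\nu-\sum_{l\le j}U^l(\cdot-y_\nu^l)\Big\|_4=0.
\]
Lower semicontinuity on large disjoint discs gives
\begin{equation}\label{lsc}
\sum_l\|\nabla U_i^l\|_2^2\le\liminf\|\nabla v_i^\nu\|_2^2,\qquad\sum_lM_i(U^l)\le\alpha_i.
\end{equation}
By \eqref{GN} and Lemma \ref{lem-sol}(i), only finitely many $U^l$ are nonzero. The convergence in $L^4$ and \eqref{sol} then give
\[
\int\big(A(v^\nu)^2\big)_i(v_i^\nu)^2\to\sum_l\Big(\|\nabla U_i^l\|_2^2+\lambda_iM_i(U^l)\Big).
\]
The conclusion follows by comparing this with \eqref{neh} and \eqref{lsc}.
\end{proof}

\begin{proposition}\label{prop-comp}
Let $G$ be a smooth open set, $Z$ a compact set, and $\omega$ a bounded open neighbourhood of $Z$ which meets $G$. Let $u^\nu$ be states on sets $G_\nu$, with potentials $V^\nu$ and masses $m^\nu\to m\in(0,\infty)^n\setminus\Gamma$. Assume that $G_\nu\cap\omega=G\cap\omega$, that $V^\nu\ge0$ in $G_\nu\setminus\omega$, and that
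\[
\|V^\nu\|_{L^2(G\cap\omega)}+\int_{\R^2\setminus Z}|\nabla u^\nu|^2\le C.
\]
Then $\|\nabla u^\nu\|_2$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $\delta_\nu=\|\nabla u^\nu\|_2^{-1}\to0$. Put $v^\nu(y)=\delta_\nu u^\nu(\delta_\nu y)$ and $\lambda^\nu=-\delta_\nu^2\mu^\nu$. Then $\|\nabla v^\nu\|_2=1$ and $M(v^\nu)=m^\nu$. By \eqref{mu}, $\mu_i^\nu\le C$. Moreover
\[
\int\Big(|\nabla v_i^\nu|^2+\lambda_i^\nu(v_i^\nu)^2-\big(A(v^\nu)^2\big)_i(v_i^\nu)^2\Big)
=-\delta_\nu^2\int V_i^\nu(u_i^\nu)^2\le C\delta_\nu.
\]
Hence $\lambda^\nu\to\lambda\in[0,\infty)^n$ along a subsequence, and \eqref{neh} holds.

Let $U\ne0$ be a weak limit of $v^\nu(\cdot+y_\nu)$. The distance from $\delta_\nu y_\nu$ to $Z$ tends to zero, since otherwise $\nabla U=0$. The rescaled domains therefore converge to the plane or to a half-plane. On compact sets the rescaled potentials are $O(\delta_\nu)$ in $L^2$, so $U$ solves \eqref{sol}. The half-plane is excluded by Lemma \ref{lem-sol}(iii). The nonnegativity of the operators passes to the limit on each test function. Thus $U$ is a $\lambda$-soliton.

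Lemma \ref{lem-split} now gives \eqref{res}, with $j\ge1$ because $\|\nabla v^\nu\|_2=1$. This contradicts $m\notin\Gamma$.
\end{proof}

\subsection{Two local estimates}

For a state $u$ with locally bounded potentials, put
\[
e(u)=|\nabla u|^2+(V-\mu)\cdot u^2+|u|^4,\qquad\varepsilon_0=\frac1{32(\bar a+1)}.
\]

\begin{lemma}\label{lem-eps}
Let $0\le\eta\in C_c^\infty(\R^2)$. If $V\ge\mu$ on $G\cap\supp\eta$ and $\int_{\supp\eta}|u|^2\le\varepsilon_0$, then
\[
\int\eta^2e(u)\le9\int|\nabla\eta|^2|u|^2.
\]
\end{lemma}

\begin{proof}
Testing the equations with $\eta^2u_i$ gives
\[
\int\eta^2e(u)\le(\bar a+1)\int\eta^2|u|^4+\frac12\int\eta^2|\nabla u|^2+2\int|\nabla\eta|^2|u|^2.
\]
The inequality $\|f\|_2\le\|\nabla f\|_1$ for $f=\eta|u|^2$, followed by the Cauchy--Schwarz inequality, gives
\[
\int\eta^2|u|^4\le8\varepsilon_0\int\big(\eta^2|\nabla u|^2+|\nabla\eta|^2|u|^2\big).
\]
Combining the two estimates proves the lemma.
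\end{proof}

The next lemma says that little mass can stay where all the potentials push in a common direction. It requires no information on the shape of $u$.

\begin{lemma}\label{lem-force}
Let $\xi$ be a unit vector with $\xi\cdot\vec n\ge0$ on $\partial G\cap B_{2r}(x_0)$. Suppose that in $\bar G\cap B_{2r}(x_0)$ the potentials are $C^1$ and
\[
V_i-\mu_i\ge\Lambda_0>0,\qquad\partial_\xi V_i\ge\Lambda_1>0\qquad\text{for all }i.
\]
Then $\int_{B_r(x_0)}|u|^2\le C/(\Lambda_0\Lambda_1)$, where $C$ depends only on $r$, $\bar a$ and an upper bound for $|m|$.
\end{lemma}

\begin{proof}
Divide $B_{2r}(x_0)\setminus B_r(x_0)$ into $\lceil|m|/\varepsilon_0\rceil$ rings of equal width. One of them, say $\mathcal R_0$, carries mass at most $\varepsilon_0$. Let $\mathcal R_1$ be the middle half of $\mathcal R_0$, and let $\mathcal R_2$ be the middle half of $\mathcal R_1$. Two applications of Lemma \ref{lem-eps} give
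\[
\int_{\mathcal R_2}e(u)\le C\int_{\mathcal R_1}|u|^2\le\frac C{\Lambda_0}\int_{\mathcal R_1}e(u)\le\frac C{\Lambda_0}.
\]
In \eqref{poh}, take $\eta\ge0$ equal to $1$ on $B_r(x_0)$, with $\nabla\eta$ supported in $\mathcal R_2$. The left side is at least $\Lambda_1\int_{B_r(x_0)}|u|^2$, and the right side is at most $C\int_{\mathcal R_2}e(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
{\bf Step 1.} \emph{$\Gamma$ is closed.} Let $m^\nu\in\Gamma$ converge to $m\in(0,\infty)^n$, with frequencies $\lambda^\nu$ and solitons $U^{l,\nu}$. By Lemma \ref{lem-sol}(ii), $\sum_lM(U^{l,\nu})\le m^\nu$. By \eqref{GN} we may assume that the number of solitons is constant. After a common dilation,
\[
\lambda^\nu\cdot m^\nu=\sum_l\|\nabla U^{l,\nu}\|_2^2=1,
\]
so $\lambda^\nu\to\lambda$ along a subsequence. Apply Lemma \ref{lem-split} to each sequence $U^{l,\nu}$ and collect the resulting solitons. There is at least one, and they satisfy \eqref{res}. Hence $m\in\Gamma$.

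{\bf Step 2.} \emph{Rays.} Fix $m$, an integer $j\ge1$ and a nonempty set $\mathcal J\subset\{1,\dots,n\}$. We discard the components outside $\mathcal J$. Consider the tuples $(t,\lambda,U^1,\dots,U^j)$, with $t>0$ and $\lambda\in(0,\infty)^{\mathcal J}$, such that for $i\in\mathcal J$
\[
U_i^l=(-\Delta+\lambda_i)^{-1}\big[\big(A(U^l)^2\big)_iU_i^l\big]\ \text{ in }H^1(\R^2),\qquad\sum_lM_i(U^l)=tm_i.
\]
They form the zero set of a real analytic Fredholm map on an open subset of a separable Hilbert space. By Lyapunov--Schmidt reduction, this set is locally an analytic subset of a finite-dimensional analytic manifold. It is therefore a countable union of connected analytic manifolds \cite{BM}.

On each such manifold $\sum_lE(U^l)=0$, by Lemma \ref{lem-sol}(i). Differentiating and using \eqref{sol}, we get
\[
0=-\sum_l\lambda\cdot dM(U^l)=-(\lambda\cdot m)\,dt.
\]
So $t$ takes only countably many values. By Lemma \ref{lem-sol}(ii), every $t$ with $tm\in\Gamma$ arises in this way for some $j$ and $\mathcal J$. This proves (i).

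{\bf Step 3.} \emph{Bounds.} Under $(D_2)$, Proposition \ref{prop-comp} with $Z=\bar\Omega$ bounds $\|\nabla u\|_2$.

Under $(D_1)$ we treat simultaneously the states on $\Omega\cap B_s(0)$ for all large $s\le\infty$. By \eqref{mu}, $\mu_i\le C$. For large $|x_0|$, apply Lemma \ref{lem-force} with $r=\frac12$, $\xi=x_0/|x_0|$ and $\Lambda_1=c_0$. The condition on $\vec n$ holds on $\partial B_s(0)$, and $\Lambda_0\to\infty$ as $|x_0|\to\infty$. Thus there is $R_1$, independent of $s$, such that $V\ge\mu$ on $B_1(x_0)$ and $\int_{B_{1/2}(x_0)}|u|^2\le\varepsilon_0$ for $|x_0|\ge R_1$. By Lemma \ref{lem-eps},
\[
\int_{B_{1/4}(x_0)}|\nabla u|^2\le C\int_{B_{1/2}(x_0)}|u|^2\qquad\text{for }|x_0|\ge R_1.
\]
Integration in $x_0$ gives $\int_{|x|>R_1+1}|\nabla u|^2\le C$. Proposition \ref{prop-comp}, with $Z=\bar B_{R_1+1}(0)$ and $\omega=B_{R_1+2}(0)$, now bounds $\|\nabla u\|_2$ uniformly for $s\in[R_1+3,\infty]$.

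In both cases the remaining bounds follow from $\mu_i\le C$ and
\[
\mu_im_i=\int\big(|\nabla u_i|^2+V_iu_i^2-(Au^2)_iu_i^2\big).\qedhere
\]
\end{proof}

For a bounded smooth open set $G$ and $m\notin\Gamma$, let $d_G(m)$ be the degree of $I-\T_1$ on a large ball. By Lemma \ref{lem-T} and Proposition \ref{prop-comp}, it is independent of the bounded potentials, and it agrees with the earlier definition when $G$ is connected. Under $(D_1)$, Step 3 and family (b) of Lemma \ref{lem-T} give
\begin{equation}\label{trunc}
d_\Omega(m)=d_{\Omega\cap B_R(0)}(m)\qquad\text{for large }R.
\end{equation}

\section{Localization of the degree}\label{s-loc}

Fix $m\notin\Gamma$ and an integer $D\ge2|m|/\varepsilon_0$. Let $G_p$ be a union of $p$ unit discs with disjoint closures. The result of this section is the following.

\begin{theorem}\label{thm-poly}
Let $\Pi$ be the polynomial of degree at most $D$ with $\Pi(p)=d_{G_p}(m)$ for $1\le p\le D+1$. Then $d_G(m)=\Pi(\chi(G))$ for every nonempty bounded smooth open set $G\subset\R^2$.
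\end{theorem}

We say that $W\in C^\infty(\bar G)$ has \emph{type $(p,q)$} if $\partial W/\partial\vec n>0$ on $\partial G$ and $W$ has exactly $1+p+q$ critical points, of the following kinds. In suitable Cartesian coordinates centred at the point in question,
\begin{equation}\label{normal}
\begin{aligned}
W&=|x|^2&&\text{near one point }z_0,\\
W&=1+|x|^2&&\text{near $p$ points},\\
W&=2+x_1^2-x_2^2&&\text{near $q$ points}.
\end{aligned}
\end{equation}
Then $W>0$ on $\bar G\setminus\{z_0\}$ and $\chi(G)=1+p-q$.

If $G$ has $p+1$ components and $q$ holes in all, then it carries functions of both types $(p,q)$ and $(p+1,q+1)$. Indeed, $\bar G$ has a handle decomposition with $p+1$ discs and $q$ bands. Subdividing one disc gives a decomposition with one more of each. Either decomposition yields a Morse function equal to $3$ on $\partial G$, with the critical values in \eqref{normal}. By the Morse lemma, we obtain \eqref{normal} after composing with a diffeomorphism supported near the critical points.

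Fix such a $W$, and let $\mathcal C$ be the set of its critical points other than $z_0$. Choose $r$ so small that the discs of radius $4r$ about the critical points have disjoint closures in $G$, and \eqref{normal} holds in them. For $S\subset\mathcal C$, put $\Sigma_\varrho=\bigcup_{z\in S\cup\{z_0\}}B_\varrho(z)$ and
\[
\cO_S=\Big\{w\in X:\ \int_{G\setminus\Sigma_r}\sum_iw_i<\frac{\varepsilon_0}2,\quad\int_{B_r(z)}\sum_iw_i>\frac{\varepsilon_0}2\ \text{ for }z\in S\Big\}.
\]
We consider the potentials
\begin{equation}\label{pen}
V_i=\tau W+s\mathbf 1_{G\setminus\Sigma_{4r}},\qquad i=1,\dots,n,\quad s\in[0,\infty].
\end{equation}

\begin{lemma}\label{lem-loc}
The following statements hold for each sufficiently large $\tau$.
\begin{enumerate}
\item[(i)] For $s=0$, the density of every state belongs to exactly one $\cO_S$, and this $S$ has at most $D$ elements.
\item[(ii)] For every $S$ and every $s\in[0,\infty]$, no state has its density on $\partial\cO_S$. The states with density in $\cO_S$ are bounded in $H^1$, uniformly in $s$.
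\end{enumerate}
\end{lemma}

\begin{proof}
The constants below are independent of $s$ and $\tau$. A test function concentrated at scale $\tau^{-1/4}$ about $z_0$ in \eqref{mu} gives $\mu_i\le C\sqrt\tau$. So, outside any fixed neighbourhood of $z_0$, we have $V_i-\mu_i\ge c\tau$ for large $\tau$. This has two consequences.

First, Lemma \ref{lem-eps} shows that for $z\in\mathcal C$,
\begin{equation}\label{gap}
\int_{B_{2r}(z)}|u|^2\le\varepsilon_0\qquad\Longrightarrow\qquad\int_{B_r(z)}|u|^2\le\frac C\tau.
\end{equation}

Second, let $Z\subset\bar G$ be a fixed compact set without critical points of $W$. Then
\begin{equation}\label{away}
\int_Z|u|^2\le\frac C{\tau^2},\qquad\text{provided }s=0\text{ or }Z\subset\Sigma_{4r}.
\end{equation}
To see this, cover $Z$ by finitely many small discs and apply Lemma \ref{lem-force} with $\Lambda_0,\Lambda_1\ge c\tau$. At an interior centre take $\xi=\nabla W/|\nabla W|$, and at a boundary centre take $\xi=\vec n$.

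(i) The only possible choice is $S=\{z\in\mathcal C:\int_{B_r(z)}|u|^2>\varepsilon_0/2\}$, and this set has at most $D$ elements. By \eqref{away}, the mass outside the discs of radius $r$ about the critical points is $O(\tau^{-2})$. Hence \eqref{gap} applies to each $z\in\mathcal C\setminus S$. The mass outside $\Sigma_r$ is therefore $O(\tau^{-1})$, and $u^2\in\cO_S$.

(ii) Let $u^2\in\overline{\cO_S}$. The mass outside $\Sigma_r$ is at most $\varepsilon_0/2$. Lemma \ref{lem-eps}, with $\eta=0$ on $\Sigma_r$ and $\eta=1$ on $G\setminus\Sigma_{2r}$, gives
\begin{equation}\label{out}
\int_{G\setminus\Sigma_{2r}}\big(|\nabla u|^2+c\tau|u|^2\big)\le C.
\end{equation}
Together with \eqref{away} for $Z=\overline{\Sigma_{2r}}\setminus\Sigma_r$, this shows that the mass outside $\Sigma_r$ is $O(\tau^{-1})$. So the first inequality defining $\cO_S$ is strict. If $\int_{B_r(z)}|u|^2=\varepsilon_0/2$ for some $z\in S$, then $\int_{B_{2r}(z)}|u|^2\le\varepsilon_0$, and \eqref{gap} gives a contradiction. Hence $u^2\in\cO_S$.

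For fixed $\tau$, the bound in $H^1$ follows from \eqref{out} and Proposition \ref{prop-comp}, with $Z=\overline{\Sigma_{2r}}$ and $\omega=\Sigma_{3r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-poly}]
Consider the following finite family of pairs, each consisting of a set and a function.
\begin{itemize}
\item The given set $G$, with a function of some type.
\item For each $0\le p,q\le D$, a set with $p+1$ components and $q$ holes. It is taken once with a function of type $(p,q)$ and once with a function of type $(p+1,q+1)$. For $q=0$ the set is $G_{p+1}$.
\end{itemize}
Choose one $r$, and then one $\tau$, so that Lemma \ref{lem-loc} holds for the whole family.

For each pair, Lemma \ref{lem-loc}(i) and additivity express the total degree as the sum over $|S|\le D$ of the degrees of $I-\T_1$ on $\cO_S\cap\mathcal B_R$. By Lemmas \ref{lem-loc}(ii) and \ref{lem-T}, each term is unchanged when $s$ goes from $0$ to $\infty$ in \eqref{pen}.

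At $s=\infty$ the map takes its values in $L^2(\Sigma_{4r})^n$, and its degree can be computed in that subspace. The set $\Sigma_{4r}$ is a disjoint union of discs carrying the potentials \eqref{normal}, multiplied by $\tau$. Moving the discs by separate rigid motions conjugates the map by an isometry. Thus the term depends only on the number $p'$ of minima and the number $q'$ of saddles in $S$. Denote it by $c(p',q')$. It is the same for all members of the family.

Consequently, the degree of a member of type $(p,q)$ is
\[
P(p,q)=\sum_{p'+q'\le D}c(p',q')\binom p{p'}\binom q{q'}.
\]
The degree does not depend on the potential, so $P(p+1,q+1)=P(p,q)$ for $0\le p,q\le D$. Since $P$ is a polynomial of degree at most $D$, this equality holds identically. Hence $P(p,q)=P(p-q,0)$. Moreover $P(p,0)=d_{G_{p+1}}(m)=\Pi(p+1)$ for $0\le p\le D$, so $P(\cdot,0)=\Pi(\cdot+1)$. If the function on $G$ has type $(p,q)$, we conclude that
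\[
d_G(m)=P(p,q)=\Pi(1+p-q)=\Pi(\chi(G)).\qedhere
\]
\end{proof}

\section{The degree on a union of discs}\label{s-disc}

In this section $G=G_p$, $V=0$ and $m\notin\Gamma$. We write $u\in\cM$ as $(u^1,\dots,u^p)$, where $u^l$ is the restriction to the $l$th disc, translated to $B_1(0)$. Put
\[
Y_l=\{u\in\cM:\ E(u^l)<0\},\qquad Y=Y_1\cup\dots\cup Y_p.
\]
These sets are open in $\cM$ for the topology of $H^1$.

\begin{proposition}\label{prop-Y}
$Y$ has finite-dimensional homology, and $d_{G_p}(m)=1-\chi(Y)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Consider the Moreau envelope \cite{Mo} of the energy,
\[
J(w)=\min_{u\in\cM}\Big\{E(u)+\frac\kappa2\|u^2-w\|_2^2\Big\},\qquad w\in X.
\]
The expression in braces differs from $F_{1,w}(u^2)$ by a term independent of $u$. So it is convex in $u^2$, and its minimizer is $\sqrt{\T_1w}$. We have $J=\frac\kappa2\|w\|_2^2-\Psi$, where
\[
\Psi(w)=\max_{\sqrt\rho\in\cM}\Big\{\kappa\int w\cdot\rho-K(\rho)-\frac12\int L\rho\cdot\rho\Big\}.
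\]
As the Legendre transform of a strongly convex function, $\Psi$ is $C^1$ with a Lipschitz gradient, namely $\kappa\T_1$. Hence $\nabla J=\kappa(I-\T_1)$.

If $\|w-\T_1w\|_2\le1$, then by Lemma \ref{lem-T}(i), $\sqrt{\T_1w}$ is a state for potentials of $L^2$ norm at most $\kappa$. Proposition \ref{prop-comp} bounds $\T_1w$, and therefore $w$. Thus $\|\nabla J\|\ge\kappa$ outside a ball. By Lemma \ref{lem-PH}, for some $b<0$ the set $\{J<b\}$ has finite-dimensional homology and
\[
d_{G_p}(m)=1-\chi(\{J<b\}).
\]

{\bf Step 2.} Let $Y^b=\{u\in\cM:E(u)<b\}$. Since $J(u^2)\le E(u)$ and $E(\sqrt{\T_1w})\le J(w)$, we have maps
\[
Y^b\to\{J<b\},\quad u\mapsto u^2,\qquad\qquad\{J<b\}\to Y^b,\quad w\mapsto\sqrt{\T_1w}.
\]
The second is continuous into $H^1$, because the continuity of $J$ and $\T_1$ implies that of $K(\T_1w)$.

These maps are homotopy inverses. Indeed, using $\sqrt{\T_1w}$ as a competitor gives
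\[
J\big(w+t(\T_1w-w)\big)\le J(w),\qquad0\le t\le1.
\]
Also, for $v$ on the segment from $u$ to $\sqrt{\T_1(u^2)}$, convexity gives $E(v)+\frac\kappa2\|v^2-u^2\|_2^2\le E(u)$.

{\bf Step 3.} Clearly $Y^b\subset Y$. For $u\in Y$ let $\epsilon_l=\max\{-E(u^l),0\}$. Replace each $u^l$ by $\gamma_lu^l(\gamma_lx)$, where
\[
\gamma_l^2=1+t\,\epsilon_l\,\frac{|E(u)|+|b|+1}{\epsilon_1^2+\dots+\epsilon_p^2},\qquad0\le t\le1.
\]
The energy becomes $E(u)-t(|E(u)|+|b|+1)$. This homotopy preserves $Y$ and $Y^b$, and it ends in $Y^b$. So $Y$ and $Y^b$ are homotopy equivalent.
\end{proof}

\begin{lemma}\label{lem-int}
For $1\le j\le p$, an intersection of $j$ of the sets $Y_l$ has the homology of $\cN_j(m)$.
\end{lemma}

\begin{proof}
Let $\cN_j'\subset\cN_j(m)$ consist of the tuples with entries in $H_0^1(B_1(0))^n$. Let $\cN_j''\subset\cN_j'$ consist of those with $\sum_lM(u^l)=m$. We claim that both inclusions induce isomorphisms in homology. It suffices to deform each compact subset of the larger space into the smaller one, keeping the points of the smaller space inside it.

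For the first inclusion, fix $\eta\in C_c^\infty(B_2(0))$ with $0\le\eta\le1$ and $\eta=1$ on $B_1(0)$. Multiply each $u^l$ by $1-t+t\eta(x/R)$, $0\le t\le1$. The masses do not increase, and the energies remain negative if $R$ is large. Then apply the dilations $\gamma u^l(\gamma x)$ for $1\le\gamma\le2R$.

For the second inclusion, fix $0\le\phi\in C_c^\infty(B_1(0)\setminus\bar B_{1/2}(0))$ with $\|\phi\|_2=1$, and put
\[
\psi=\Big(m-\sum_{l\le j}M(u^l)\Big)^{1/2}\phi.
\]
Dilate $u^1$ up to a large factor $\gamma\ge2$, and then add $t\psi$ to it, $0\le t\le1$. Its energy is then at most $\gamma^2E(u^1)+C$, which is negative. This proves the claim.

By symmetry it remains to consider $Y_1\cap\dots\cap Y_j$. For $j=p$ this set is $\cN_j''$. For $j<p$, move $(u^{j+1},\dots,u^p)$ along the segment to $(\psi,0,\dots,0)$. This is a deformation retraction onto a copy of $\cN_j'$.
\end{proof}

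\begin{proof}[Proof of Theorem \ref{thm-main}]
The Mayer--Vietoris spectral sequence of the open cover $\{Y_l\}$ converges to $H_*(Y)$ and has $p$ columns. By Lemma \ref{lem-int}, the $j$th column of its first page is a sum of $\binom pj$ copies of $H_*(\cN_j(m))$.

Suppose that the first $p-1$ columns are finite-dimensional. Then so is the last one, since its differentials land in those columns and $H_*(Y)$ is finite-dimensional. By induction on $p$, every $\cN_j(m)$ has finite-dimensional homology.

Taking Euler characteristics and using Proposition \ref{prop-Y}, we obtain
\[
d_{G_p}(m)=\sum_{j\ge0}(-1)^j\binom pj\chi\big(\cN_j(m)\big)\qquad\text{for all }p\ge1.
\]
The right side is a polynomial in $p$, because $\cN_j(m)$ is empty for large $j$. By Theorem \ref{thm-poly} it equals $\Pi(p)$ for all $p\ge1$, so it is the polynomial $\Pi$.

Now apply Theorem \ref{thm-poly} to $G=\Omega$ under $(D_2)$. Under $(D_1)$, apply it to $G=\Omega\cap B_R(0)$ and use \eqref{trunc}. In both cases $\chi(G)=1-k$. Since $(-1)^j\binom{1-k}j=\binom{k+j-2}j$, formula \eqref{formula} follows.
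\end{proof}

\section{The case of attractive couplings}\label{s-coop}

In this section $a_{ij}\ge0$ for $i\ne j$. Theorem \ref{thm-coop} will follow from the next result.

\begin{proposition}\label{prop-fib}
There is a continuous map $\Theta:\cU\to\cN$ with $M\circ\Theta=\mathrm{id}$ and the following property. For every compact $\cK\subset\cN$, the inclusion of $\cK$ is homotopic to $\Theta\circ M$ by a homotopy in $\cN$ which preserves $M$.
\end{proposition}

Schwarz symmetrization is not continuous in $H^1(\R^2)$, so we first work in a weaker topology. A \emph{rough homotopy} on $\cK$ is a continuous map
\[
\cK\times[0,1]\to(L^1\cap L^2)(\R^2)^n,\qquad(u,t)\mapsto\rho_t(u)\ge0,
\]
such that $\int\rho_t(u)=M(u)$ and $\sup_{u,t}\big(K(\rho_t)-\cI(\rho_t)\big)<0$.

Let $\rho^*$ be the componentwise Schwarz symmetrization, and let $g_\epsilon$ be the centred Gaussian probability density of variance $\epsilon$. The Cauchy--Schwarz inequality gives
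\begin{equation}\label{moll}
K(\rho*g_\epsilon)\le K(\rho),\qquad\big|\nabla\sqrt{\rho_i*g_\epsilon}\big|^2\le\rho_i*\big|\nabla\sqrt{g_\epsilon}\big|^2.
\end{equation}

\begin{lemma}\label{lem-sym}
Let $\cK\subset\cN$ be compact. For small $\epsilon$ there is a rough homotopy on $\cK$ from $\rho=u^2$ to $\bar\rho=\rho^**g_\epsilon$. Each component of $\bar\rho$ has the form $M_i(u)f_{z_i}$ with $z_i\in\cY$, in the notation of Appendix \ref{app-B}.
\end{lemma}

\begin{proof}
Let $H$ be a closed half-plane containing the origin. The polarization $f^H$ of a function $f\ge0$ equals the larger of $f$ and its mirror image on $H$, and the smaller outside $H$. It preserves the distribution of $f$ and the Dirichlet integral of $\sqrt f$, and it is a contraction in $L^1$ and in $L^2$ \cite{BS}. It does not decrease $\int\rho_i\rho_j$. Hence polarizing all components preserves $K$ and does not decrease $\cI$.

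If $H$ is translated until it exhausts the plane, then $f^H$ varies continuously in $L^1\cap L^2$ and tends to $f$. So each polarization can be reached by a rough homotopy.

By \cite{VS2}, there is a fixed sequence $H_1,H_2,\dots$ such that $f^{H_1\cdots H_N}\to f^*$ in $L^2$ for every nonnegative $f\in L^2$. The convergence is uniform on compact sets, since all these maps are contractions. Let $E\le-2\delta<0$ on $\cK$. Take $N$ large and $\epsilon$ small, and join $\rho^{H_1\cdots H_N}$ linearly to $\bar\rho$. Along this path $K\le K(\rho)$, by convexity, \eqref{moll} and the P\'olya--Szeg\H{o} inequality. The path is uniformly close to $\rho^*$ in $L^2$, so along it $\cI\ge\cI(\rho^*)-\delta\ge\cI(\rho)-\delta$. This gives the rough homotopy.

Finally, let $f=\rho_i^*\ne0$ and write $\tilde y=(-y_1,y_2)$. For $x_1>0$,
\[
\partial_1(f*g_\epsilon)(x)=\int_{y_1>0}\partial_1g_\epsilon(y)\big[f(x-y)-f(x-\tilde y)\big]\,dy<0.
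\]
So Lemma \ref{lem-B}(iii) applies to $\bar\rho_i/M_i(u)$. If $M_i(u)=0$, any $z_i\in\cY$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-fib}]
For $\alpha\in[0,\infty)^n$ and $y\in\cY^n$, Lemma \ref{lem-B} shows that the density $(\alpha_if_{y_i})_i$ has energy
\begin{equation*}
\begin{split}
\mathcal E(\alpha,y)={}&\sum_i\alpha_i\Phi(y_i)-\sum_ia_{ii}\alpha_i^2\int_0^1(1-s)y_i(s)\,ds\\
&-\sum_{i<j}a_{ij}\alpha_i\alpha_j\int_0^1\!\!\int_0^1\min\{y_i(s),y_j(s')\}\,ds\,ds'.
\end{split}
\end{equation*}
Here $\Phi$ is convex, the diagonal terms are linear, and the minimum is concave. Therefore $\mathcal E(\alpha,\cdot)$ is convex.

{\bf Step 1.} \emph{Construction of $\Theta$.} By Lemma \ref{lem-sym}, for each $\alpha\in\cU$ there is $y\in\cY^n$ with $\mathcal E(\alpha,y)<0$. The same $y$ works for nearby $\alpha$. A locally finite partition of unity on $\cU$ now gives a convex combination $y(\alpha)$ with $\mathcal E(\alpha,y(\alpha))<0$. Set
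\[
\Theta_i(\alpha)=\sqrt{\alpha_if_{y_i(\alpha)}}.
\]
This map is continuous in $L^2$ by Lemma \ref{lem-B}(iv). Also $\Phi(y_i(\alpha))$ is continuous, by dominated convergence and the convexity of its integrand. Hence $\Theta$ is continuous in $H^1$.

{\bf Step 2.} \emph{A rough homotopy.} Let $u\in\cK$ and $\alpha=M(u)$, and write $\bar\rho_i=\alpha_if_{z_i}$ as in Lemma \ref{lem-sym}. Put
\[
\rho_{t,i}=\alpha_if_{(1-t)z_i+ty_i(\alpha)},\qquad0\le t\le1.
\]
By convexity, the energy stays below a negative constant. The map $(u,t)\mapsto\rho_{t,i}$ is continuous in $L^1$. This follows from Lemma \ref{lem-B}(iii) and (iv) where $\alpha_i>0$, and it is clear where $\alpha_i=0$. Moreover, by Lemma \ref{lem-B}(i),
\[
\|\rho_{t,i}\|_2^2=(1-t)\|\bar\rho_i\|_2^2+t\|\Theta_i(\alpha)^2\|_2^2,
\]
which is continuous. So the map is continuous in $L^2$ as well. Together with Lemma \ref{lem-sym}, this gives a rough homotopy from $u^2$ to $\Theta(M(u))^2$. We denote it again by $\rho_t$.

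{\bf Step 3.} \emph{Smoothing.} By \eqref{moll} and dominated convergence, $\rho\mapsto\sqrt{\rho*g_{\epsilon'}}$ is continuous from the nonnegative functions in $L^1$ to $H^1$. Follow the segment from $u$ to $\sqrt{\rho_0*g_{\epsilon'}}$, then the path $\sqrt{\rho_t*g_{\epsilon'}}$, and then the segment to $\Theta(M(u))$. This homotopy is continuous in $H^1$ and preserves $M$.

Compared with the corresponding $\rho_t$, the value of $K$ has not increased. The value of $\cI$ has changed by $o(1)$ as $\epsilon'\to0$, uniformly, because the $\rho_t(u)$ form a compact subset of $L^2$. So the homotopy stays in $\cN$ for small $\epsilon'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-coop}]
Applying $M$ and $\Theta$ to each entry gives maps $\cN_j(m)\to\cP_j(m)$ and $\cP_j(m)\to\cN_j(m)$. One composition is the identity. By Proposition \ref{prop-fib}, the other is homotopic to the identity on every compact subset of $\cN_j(m)$. Singular cycles have compact support, so the two maps induce inverse isomorphisms in homology. The formula now follows from Theorem \ref{thm-main}.
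\end{proof}

\section{Values of the degree and existence results}\label{s-ex}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The binomial coefficients in \eqref{formula} are $1,0,0,\dots$ for $k=1$, and $1,-1,0,0,\dots$ for $k=0$.

(ii) The cut-off, dilation and addition of mass in the proof of Lemma \ref{lem-int} show that $\cU+[0,\infty)^n\subset\cU$. Hence $\cP_1(m)$ is empty for $m\notin\cU$, and it is star-shaped about $m$ for $m\in\cU$. Likewise, $\cP_j(m)$ is empty for all $j\ge2$ unless $m\in\cU+\cU$. The claims follow from Theorem \ref{thm-coop}.

(iii) Let $\bar\xi=m/|m|$, and move each $u^l$ along the segment to $\bar\xi^{1/2}|u^l|$. This does not increase $K$, because $K$ is convex and $\big|\nabla|u^l|\big|\le|\nabla u^l|$. The total density $|u^l|^2$ is unchanged, so by concavity and maximality $A\rho\cdot\rho$ does not decrease at any point. The condition $\sum_lM(u^l)\le m$ is also preserved.

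Thus $\cN_j(m)$ deformation retracts onto the corresponding space for one equation, with coupling $q$ and mass $|m|$. For that equation $\cU=(a^*/q,\infty)$. So $\cP_j$ is nonempty and convex for $j\le N$, and empty for $j>N$. By Theorems \ref{thm-main} and \ref{thm-coop},
\[
d_\Omega(m)=\sum_{j=0}^N\binom{k+j-2}j=\binom{k+N-1}N.
\]

(iv) By Theorem \ref{thm-main} we may assume that $V_1=V_2$. Then $\T$ commutes with the exchange of the two components. We use the following form of Borsuk's theorem (see \cite{IV}). If a compact perturbation of the identity commutes with a linear isometric involution and has no zero on $\partial\mathcal B_R$, then its degree is congruent modulo $2$ to the degree of its restriction to the fixed subspace.

On $\{w_1=w_2\}$, the map $\T$ is the one for a single equation with coupling $a+\beta$ and mass $t$. Since $(a+\beta)t<a^*$, this mass is nonresonant and lies outside the collapse region. So the restriction has degree $1$, and $d_\Omega(m)$ is odd.

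The last assertion holds because $d_\Omega$ is locally constant outside $\Gamma$, by Theorem \ref{thm-bound} and Lemma \ref{lem-T}.
\end{proof}

\appendix

\section{A Poincar\'e--Hopf formula}

The following formula is classical for $C^2$ functionals; see \cite{C}. We include the approximation needed for a Lipschitz gradient.

\begin{lemma}\label{lem-PH}
Let $J(w)=\frac\kappa2\|w\|^2-\Psi(w)$ on a separable Hilbert space $X$. Suppose that $\nabla\Psi$ is Lipschitz and sequentially continuous from the weak to the strong topology. Suppose also that $\|\nabla J(w)\|\ge\kappa$ for $\|w\|\ge R$. Then for all sufficiently negative $b$, the set $\{J<b\}$ has finite-dimensional homology and
\[
\deg(\kappa^{-1}\nabla J,\mathcal B_R,0)=1-\chi(\{J<b\}).
\]
\end{lemma}

\begin{proof}
Let $P_\nu$ be orthogonal projections of finite rank converging strongly to the identity. By the continuity assumption, $P_\nu\nabla\Psi(P_\nu w)\to\nabla\Psi(w)$ uniformly on balls. Thus $\Psi\circ P_\nu\to\Psi$ in $C^1(\mathcal B_{R+1})$.

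We mollify on the range of $P_\nu$ and, using Sard's theorem, add a small linear function. This gives a smooth function $\Psi_1$ of finitely many coordinates, as close to $\Psi$ in $C^1(\mathcal B_{R+1})$ as we wish, such that $\frac\kappa2\|w\|^2-\Psi_1$ has only nondegenerate critical points. Let $\zeta$ be a smooth radial cut-off equal to $1$ on $\mathcal B_R$ and to $0$ outside $\mathcal B_{R+1}$. Put
\[
J_1=J+\zeta(\Psi-\Psi_1).
\]
We may assume that $\|\nabla J_1-\nabla J\|\le\kappa/2$ everywhere. Then $J_1$ satisfies the Palais--Smale condition, and the two gradients have the same degree on $\mathcal B_R$. The critical points of $J_1$ lie in $\mathcal B_R$, are finite in number, and have finite Morse indices.

For sufficiently negative $b$ we have $\{J_1<b\}=\{J<b\}$, and all critical values of $J_1$ exceed $b+1$. By the Morse relations \cite{C}, $H_*(X,\{J<b\})$ is finite-dimensional. Its Euler characteristic is the sum of $(-1)^{\mathrm{index}}$ over the critical points, and this sum is the degree. Since $X$ is contractible, the formula follows.
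\end{proof}

\section{Convex coordinates for radial densities}\label{app-B}

We use the height function of \cite{DYY}, which writes a radial density as a superposition of uniform densities on discs. For an increasing $C^1$ diffeomorphism $y:(0,1)\to(0,\infty)$, put
\[
h(s)=\int_0^sy,\qquad\Phi(y)=\pi\int_0^1\frac{y^3}{h\,y'}\,ds,\qquad f_y(x)=\int_0^1y(s)\,\mathbf 1_{\{\pi|x|^2y(s)<1\}}\,ds.
\]
Let $\cY$ be the set of such $y$ with $\Phi(y)<\infty$.

\begin{lemma}\label{lem-B}
\begin{enumerate}
\item[(i)] For $y,z\in\cY$ we have $\int f_y=1$, $K(f_y)=\Phi(y)$, and
\[
\int f_yf_z=\int_0^1\!\!\int_0^1\min\{y(s),z(s')\}\,ds\,ds',\qquad\int f_y^2=2\int_0^1(1-s)y(s)\,ds.
\]
\item[(ii)] $\cY$ is convex, and the integrand of $\Phi$ is convex in $(y,h,y')$.
\item[(iii)] Let $f$ be a $C^1$ radial probability density with $f'(r)<0$ for $r>0$ and $K(f)<\infty$. Then $f=f_y$ for some $y\in\cY$. If such densities converge to $f$ in $L^1\cap L^\infty$, the corresponding functions $y$ converge pointwise.
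\item[(iv)] If $y^\nu\to y$ pointwise in $\cY$, then $f_{y^\nu}\to f_y$ in $L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integrand defining $f_y$ is the uniform probability density on a disc of area $1/y(s)$. The product of two such densities has integral $\min\{y(s),z(s')\}$. This gives the formulas for $\int f_y$ and $\int f_yf_z$. The formula for $\int f_y^2$ follows because $y$ is increasing.

Let $t=\pi|x|^2$. Then $f_y=h(s)$ when $t=1/y(s)$, so $dt/ds=-y'/y^2$ and $df_y/dt=-y^3/y'$. Hence
\[
\int_{\R^2\setminus\{0\}}\big|\nabla\sqrt{f_y}\big|^2=\pi\int_0^\infty\frac t{f_y}\Big(\frac{df_y}{dt}\Big)^2dt=\Phi(y).
\]
A point is removable for $H^1(\R^2)$, so $K(f_y)=\Phi(y)$.

(ii) On the positive octant, the epigraph of $(a,b,c)\mapsto a^3/(bc)$ is $\{a\le(tbc)^{1/3}\}$. It is convex because the geometric mean is concave. The functions $h$ and $y'$ depend linearly on $y$, and a convex combination of increasing diffeomorphisms from $(0,1)$ to $(0,\infty)$ is again one.

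(iii) Let $\varphi(\sigma)$ be the value of $f$ on the circle $\pi|x|^2=1/\sigma$, and put
\[
S(\sigma)=\int_{\R^2}\min\{f,\varphi(\sigma)\}.
\]
Then $S'(\sigma)=\varphi'(\sigma)/\sigma>0$, $S(0+)=0$ and $S(\infty)=1$. Let $y=S^{-1}$. Then $\frac d{ds}\varphi(y(s))=y(s)$, so $\varphi\circ y=h$ and $f=f_y$. The computation in (i) gives $\Phi(y)=K(f)<\infty$. Convergence in $L^1\cap L^\infty$ implies pointwise convergence of the increasing functions $S$, and hence of their inverses.

(iv) For each $s$, the uniform densities in the definition of $f_{y^\nu}$ converge in $L^1$, and they have norm one. The claim follows by dominated convergence in $s$.
\end{proof}

\end{document}
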